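\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dimH}{\dim_{\rm H}}

\begin{document}

\title[Projections of fractal percolation]
{A counting proof of the projection theorem for fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a typical nonempty realization of planar fractal percolation. We give a short proof of two results of Rams and Simon:
\begin{itemize}
\item \textbf{every} orthogonal projection of $E$ to a line has Hausdorff dimension $\min\{1,\dimH E\}$;
\item if $\dimH E<1$, then \textbf{every} line meets only $O(n)$ retained squares of level $n$.
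\end{itemize}
The proof bounds the $n$-th moment of the number of retained squares in a strip by direct counting. It treats all directions and all values of the parameters at once.
\end{abstract}

\maketitle

\section{Introduction}

Fractal percolation goes back to Mandelbrot's work on turbulence \cite{Man}. Cut the unit square into $M^2$ equal squares, keep each one with probability $p$, and iterate inside the squares that were kept. Let $E$ be the limit set and $E_\ell$ its orthogonal projection to a line $\ell$. By Marstrand's theorem \cite{Mar},
\begin{equation}\label{eq:intro}
\dimH E_\ell=\min\{1,\dimH E\}
\end{equation}
in almost every direction. Rams and Simon \cite{RS} proved that, almost surely, there is no exceptional direction at all. This note gives a simpler proof of their theorem and of the estimate on slices behind it. Their separate results on algebraic sums and distance sets are not considered here.

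The original proof splits into cases. For small $E$, it follows the length of a slice from one level to the next, using Hoeffding's inequality and a random recursion, and concludes with Frostman's lemma. For $\dimH E>1$, it appeals to the theorem of \cite{RS2} that all projections contain intervals. The two coordinate directions are taken from \cite{DM,Fal89}.

Other proofs have appeared since. Shmerkin and Suomala \cite{SS} derive much more general projection theorems from their theory of spatially independent martingales. They also show that the natural measure on $E$ is a Salem measure, which again gives \eqref{eq:intro} for all $\ell$. For $\dimH E>1$, Peres and Rams \cite{PR} prove that all projections of this measure are absolutely continuous. Closest to the present note are the direct proofs for related random Cantor sets by Chen, Koivusalo, Li and Suomala \cite{CKLS} and by Chen \cite{Chen}, which build on \cite{SS0}. These estimate the lengths of slices by conditional exponential moments, level after level, and then convert lengths into numbers of squares.

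We work at a single level and count the squares themselves. The point is this. If we are told that $k$ given squares of a thin strip are retained, then the expected number of retained squares in the strip is at most $kA$, where $A$ is an explicit geometric sum. So the $k$-th moment of this number is at most $(kA)^k$, and Markov's inequality is strong enough for a union bound over all strips. No martingale, concentration inequality, random measure or Fourier transform is needed. The only fact about fractal percolation that we quote is the classical formula \eqref{eq:dim} for $\dimH E$, which is also quoted in \cite{RS}.

The reduction to counting squares along a finite net of lines is that of \cite{RS}, and a net of strips like ours appears in \cite{CKLS}. The moment bound adapts Khas'minskii's argument for occupation times \cite{Kha} to a tree; for the second moment it is the usual two-point computation in tree percolation \cite{Lyo}. Passing from moments to a uniform dimension result by a net and a covering follows Kaufman's treatment of planar Brownian motion \cite{Kau}. Our contribution is Lemma \ref{lem:moment} and its use in place of the level-by-level analysis, which we have not found in the literature on this problem.

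\section{Notation}

Fix an integer $M\ge2$ and $0<p\le1$. The \emph{level-$n$ squares} are the $M^{2n}$ closed squares of side $M^{-n}$ in the regular subdivision of $K=[0,1]^2$. Every square of level at least $1$ carries its own coin, which shows heads with probability $p$, independently of all other coins. A square $Q$ is \emph{retained} if all squares of level at least $1$ that contain $Q$ show heads. Write $\mathcal E_n$ for the family of retained level-$n$ squares and $E_n$ for their union. The fractal percolation is
$$
E:=\bigcap_{n\ge1}E_n .
$$
For $S\subset\mathbb R^2$ put
$$
\mathcal E_n(S):=\{Q\in\mathcal E_n: Q\cap S\ne\emptyset\}.
$$

The set $E$ is nonempty with positive probability exactly when $p>M^{-2}$. In that case, by Falconer \cite{Fal86} and Mauldin and Williams \cite{MW},
\begin{equation}\label{eq:dim}
\dimH E=s:=\frac{\log (pM^2)}{\log M}
\quad\text{almost surely on }\{E\neq\emptyset\}.
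\end{equation}

\section{The strips and the orthogonal projections of $E$}

Our goal is the following statement, which is \cite[Theorem 2 and Corollary 3]{RS}.

\begin{theorem}[Rams and Simon]\label{thm:main}
Let $M\ge 2$ and $0<p\le1$. Almost surely on $\{E\ne\emptyset\}$, for \textbf{all} lines $\ell$,
$$
\dimH E_\ell=\min\{1,\dimH E\}.
$$
\end{theorem}

\subsection{The strips}

For $\theta\in[0,\pi)$ let $e_\theta=(\cos\theta,\sin\theta)$. A \emph{strip of width $w$} is a set
$$
S(\theta,t,w):=\{z\in\mathbb R^2:|z\cdot e_\theta-t|\le w/2\},\qquad t\in\mathbb R .
$$
For $n\ge1$, let $\mathfrak S_n$ consist of the strips $S(\theta,t,10M^{-n})$ for which $\theta\in[0,\pi)$ and $t\in[-2,2]$ are integer multiples of $M^{-n}$. Then $\#\mathfrak S_n\le20M^{2n}$.

\begin{fact}\label{fact}
Let $n\geq 1$.
\begin{itemize}
\item[(a)] For every strip $S$ of width $M^{-n}$, some $S'\in\mathfrak S_n$ contains all the level-$n$ squares that meet $S$.
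\item[(b)] If $S'\in\mathfrak S_n$ and $R$ is a square of level $n-j$, where $0\le j\le n$, then $S'\cap R$ contains at most $15M^j$ level-$n$ squares.
\end{itemize}
\end{fact}

\begin{proof}
Put $\delta=M^{-n}$.

(a) We may assume that $S=S(\theta,t,\delta)$ meets $K$, so that $|t|<2$. Round $\theta$ and $t$ down to multiples $\theta'$ and $t'$ of $\delta$. If $z$ lies in a level-$n$ square that meets $S$, then $|z|\le\sqrt2$ and $|z\cdot e_\theta-t|\le\delta/2+\sqrt2\,\delta$. Hence
$$
|z\cdot e_{\theta'}-t'|\le|z\cdot e_\theta-t|+\sqrt2\,\delta+\delta<5\delta .
$$

(b) The area of $S'\cap R$ is at most $10\delta\cdot\operatorname{diam}R\le15M^j\delta^2$.
\end{proof}

\subsection{The number of retained squares in a strip}

Set
\begin{equation}\label{eq:A}
A_n:=15\sum_{j=0}^n(pM)^j .
\end{equation}

\begin{theorem}\label{thm:strips}
Almost surely there is an $N$ such that, for all $n\ge N$ and all strips $S$ of width $M^{-n}$,
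$$
\#\mathcal E_n(S)\le M^3nA_n .
$$
\end{theorem}

If $pM<1$, then $A_n$ is bounded. So Theorem \ref{thm:strips} contains the slice estimates of \cite[Theorem 7 and Corollary 9]{RS}, now with one threshold $N$ for all directions:

\begin{corollary}\label{cor:slices}
Let $p<1/M$ and $C=15M^3/(1-pM)$. Almost surely there is an $N$ such that, for all $n\ge N$ and all lines $\ell$, we have $\#\mathcal E_n(\ell)\le Cn$. In particular, $E_n\cap\ell$ has length at most $\sqrt2\,CnM^{-n}$.
\end{corollary}

\subsection{Moment estimate for one strip}

\begin{lemma}\label{lem:moment}
Let $S'\in\mathfrak S_n$, and let $Z$ be the number of retained level-$n$ squares contained in $S'$. Then $\mathbb E[Z^k]\le(kA_n)^k$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the family of all level-$n$ squares contained in $S'$. Fix $Q_1,\dots,Q_k\in\mathcal T$, not necessarily distinct, and let $B$ be the event that they are all retained. Thus $B$ says exactly that every square of level at least $1$ containing some $Q_i$ shows heads.

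For $Q\in\mathcal T$, let $j(Q)$ be the least $j\in\{0,\dots,n\}$ such that the level-$(n-j)$ square containing $Q$ also contains some $Q_i$. Given $B$, the square $Q$ needs exactly $j(Q)$ further heads to be retained, so
$$
\mathbb P(Q\in\mathcal E_n\mid B)=p^{j(Q)} .
$$
The squares $Q$ with $j(Q)=j$ lie in at most $k$ squares of level $n-j$. By Fact \ref{fact}(b) there are at most $15kM^j$ of them. Therefore
\begin{equation}\label{eq:key}
\mathbb E[Z\mid B]\le\sum_{j=0}^n15kM^jp^j=kA_n .
\end{equation}
Now $Z^k$ is the sum of the indicators of the events $B=B(Q_1,\dots,Q_k)$ over all $(Q_1,\dots,Q_k)\in\mathcal T^k$. Multiplying \eqref{eq:key} by $\mathbb P(B)$ and summing, we get
$$
\mathbb E[Z^{k+1}]\le kA_n\,\mathbb E[Z^k].
$$
Also $\mathbb E[Z]=p^n\#\mathcal T\le A_n$, by Fact \ref{fact}(b) with $R=K$. Hence $\mathbb E[Z^k]\le(k-1)!\,A_n^k\le(kA_n)^k$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:strips}}

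For each $S'\in\mathfrak S_n$, Markov's inequality and Lemma \ref{lem:moment} with $k=n$ give
$$
\mathbb P(Z>M^3nA_n)\le\frac{\mathbb E[Z^n]}{(M^3nA_n)^n}\le M^{-3n}.
$$
So the probability that some member of $\mathfrak S_n$ contains more than $M^3nA_n$ retained level-$n$ squares is at most $20M^{-n}$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many $n$. Fact \ref{fact}(a) finishes the proof. \qed

\subsection{The proof of Theorem \ref{thm:main}}

Fix a realization with $\dimH E=s$ for which the conclusion of Theorem \ref{thm:strips} holds. The rest of the argument is deterministic. Let $\ell$ be any line. Since $E_\ell$ is a Lipschitz image of $E$ and lies in a line, $\dimH E_\ell\le\min\{1,s\}$.

For the lower bound, put $\beta=\max\{0,s-1\}$ and take $\varepsilon>0$. As $pM=M^{s-1}$, we have $A_n\le15(n+1)M^{\beta n}$. So, for all large $n$ and all strips $S$ of width $M^{-n}$,
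\begin{equation}\label{eq:count}
\#\mathcal E_n(S)\le M^{(\beta+\varepsilon)n}.
\end{equation}

Let $q>\dimH E_\ell$. Then $E_\ell$ can be covered by countably many closed intervals $I_i\subset\ell$ of lengths $M^{-n_i}$, with $\min_i n_i$ as large as we wish and $\sum_iM^{-qn_i}\le1$. The preimage of $I_i$ under the projection is a strip $S_i$ of width $M^{-n_i}$. Each point of $E$ lies in some $S_i$, and hence in a square of $\mathcal E_{n_i}(S_i)$. These squares thus form an arbitrarily fine cover of $E$, and by \eqref{eq:count}
$$
\sum_i\ \sum_{Q\in\mathcal E_{n_i}(S_i)}(\operatorname{side}Q)^{q+\beta+\varepsilon}
\le\sum_iM^{-qn_i}\le1 .
$$
It follows that $s=\dimH E\le q+\beta+\varepsilon$. Letting $\varepsilon\downarrow0$ and $q\downarrow\dimH E_\ell$, we obtain $\dimH E_\ell\ge s-\beta=\min\{1,s\}$. \qed

\medskip

We close with two remarks, neither of which is used above.

\begin{remark}
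The covering argument applies unchanged to any subset $F$ of $E$. Almost surely, therefore, $\dimH F_\ell\ge\dimH F-\beta$ for all $F\subset E$ and all lines $\ell$. In particular, if $p\le1/M$, every projection preserves the dimension of every subset of $E$.
\end{remark}

\begin{remark}
At $p=1/M$, Theorem \ref{thm:strips} gives $\#\mathcal E_n(\ell)=O(n^2)$. The standing assumption of \cite[Section 3]{RS} allows this value of $p$, but the linear bound is announced and proved there for $pM<1$. The linear bound is in fact false at $p=1/M$.

Indeed, the retained squares along the increasing diagonal of a retained square form a critical Galton--Watson process $(X_m)$ with offspring variance $\sigma^2=1-1/M$. By the theorems of Kolmogorov and Yaglom \cite[Section I.9]{AN}, for each $L>0$,
$$
n\,\mathbb P(X_n>Ln)\longrightarrow 2\sigma^{-2}e^{-2L/\sigma^2}>0 .
$$
Given $\mathcal E_n$, the processes started in its squares are independent. So, for some $c>0$ and all large $n$, the probability that $\#\mathcal E_n\ge n^2$ while none of them has $X_n>Ln$ is at most $(1-c/n)^{n^2}$. This is summable. By \eqref{eq:dim}, almost surely on $\{E\ne\emptyset\}$ we have $\#\mathcal E_n\ge n^2$ for all large $n$. Hence, for every $L$ and all large $n$, some line of slope $1$ crosses more than $Ln$ retained squares of level $2n$.
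\end{remark}

\end{document}
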